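\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Bounded cohomology on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
A smooth projective surface has bounded cohomology if $h^1(C)/h^0(C)$ is bounded as $C$ runs over its integral curves. Ciliberto et al.\ asked which surfaces have this property. We answer the question for two classes of ruled surfaces over a curve of genus $g\geq 2$. We show first that a very general ruled surface has bounded cohomology. In fact it satisfies an analogue of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture up to finitely many numerical classes: outside these, a line bundle with non-zero Euler characteristic has only one non-zero cohomology group. We then determine all decomposable ruled surfaces with bounded cohomology, completing a theorem of Laface and Li. Finally, we construct stable bundles whose ruled surfaces do not have bounded cohomology.
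\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective surface. By a curve on $X$ we mean an integral curve, and we write $h^i(C)$ for $h^i(X,\OO_X(C))$. One says that $X$ has \emph{bounded cohomology} if there is a constant $c_X$ such that
\[
h^1(C)\ \leq\ c_X\cdot h^0(C)\qquad\text{for every curve } C\subset X .
\]
This condition appears in \cite[Conjecture 2.5.3]{B12} as a weak form of the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture, which predicts that $h^1(C)=0$ on the blow-up of $\PP^2$ at very general points. Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa \cite{C17} proved that it implies bounded negativity, and asked which surfaces satisfy it.

We study this question for ruled surfaces. Throughout, $Y$ is a smooth projective curve of genus $g\geq 2$, $E$ is a vector bundle of rank two on $Y$, and $X=\PP(E)$ is the bundle of its one-dimensional quotients, with tautological class $H$. We use additive notation in Picard groups. A line bundle on $X$ has the form $nH+M$ with $M\in\Pic(Y)$, and for $n\geq 0$ its cohomology is that of $\Sym^nE\otimes M$. In particular
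\begin{equation}\label{RR}
\chi(nH+M)=(n+1)(\mu-g+1),\qquad \mu=\tfrac n2\deg E+\deg M .
\end{equation}
For semistable $E$ the question thus concerns curves with $n$ large and $0\leq\mu<g-1$. Such curves are not predicted by Riemann--Roch, and when $\mu>0$ they are not excluded by the stability of $\Sym^nE$.

When $E$ is very general, $X$ is Mumford's example of a surface whose cone of curves is not closed \cite[I.10]{Ha70}. It is therefore outside the scope of the results of Laface and Li \cite{LL26} on surfaces whose closed Mori cone is generated by curves. Our first result, proved in Section 1, shows that the curves in question do not exist on it.

\begin{theoremA}
For every curve $Y$ of genus $g\geq 2$ there is an integer $n_0$ with the following property. If $E$ is a very general stable bundle of rank two and any given degree on $Y$, then for all $n\geq n_0$ and all $M\in\Pic(Y)$
\begin{align*}
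\chi(\Sym^nE\otimes M)<0\ &\Longrightarrow\ H^0(Y,\Sym^nE\otimes M)=0,\\
\chi(\Sym^nE\otimes M)>0\ &\Longrightarrow\ H^1(Y,\Sym^nE\otimes M)=0 .
\end{align*}
Consequently, outside finitely many numerical classes, every line bundle on $X=\PP(E)$ with $\chi\neq 0$ has exactly one non-zero cohomology group, and $X$ has bounded cohomology.
\end{theoremA}

Note that $M$ is arbitrary here, and may depend on $E$ and $n$. We prove Theorem A by letting $E$ degenerate to a bundle with finite projective monodromy. A family of sections of $\Sym^nE\otimes M$ then leaves behind a module of length $n+1$, supported on the intersection of a Brill--Noether locus with a copy of the nilpotent cone of $\mathfrak{sl}_2$. This passage from a representation to a module on the nilpotent cone is borrowed from the theory of associated varieties (see for instance \cite{Vo91}). A theorem of Ax \cite{Ax72} shows that the intersection is zero-dimensional, which bounds $n$.

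The decomposable surfaces $\PP(\OO_Y\oplus L)$ behave quite differently. For $\deg L=0$, Laface and Li \cite[Theorem 1.7]{LL26} proved that bounded cohomology holds if $g\leq 2$ or $L$ is torsion, and that it fails if $g\geq 4$ and the multiples of $L$ are Zariski dense in the Jacobian. They settled the case of a simple Jacobian, and showed by an example that simplicity matters in genus three. We give the answer for all $Y$ and $L$. By a \emph{bielliptic map} we mean a morphism $\varphi:Y\to T$ of degree two onto a smooth curve of genus one.

\begin{theoremB}
Let $L$ be a line bundle on $Y$. The surface $\PP(\OO_Y\oplus L)$ fails to have bounded cohomology if and only if $L$ has degree zero, $L$ is not torsion, and one of the following holds.
\begin{enumerate}
\item $g\geq 4$, and $L$ is not the pull-back of a line bundle by a bielliptic map.
\item $g=3$, the curve $Y$ is hyperelliptic with hyperelliptic class $h$, and $kL+h\in\varphi^*\Pic^1(T)$ for some integer $k$ and some bielliptic map $\varphi:Y\to T$.
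\end{enumerate}
\end{theoremB}

Theorem B is proved in Section 2. We use a counting lemma from \cite{LL26} to translate it into a question on abelian varieties in Brill--Noether loci, which we treat by the Gauss map method of Abramovich--Harris \cite{AH91} and Debarre--Fahlaoui \cite{DF93}.

We do not classify all ruled surfaces with bounded cohomology: special stable bundles and indecomposable strictly semistable bundles are not covered. In Section 3 we show that there are stable bundles for which the property fails, so that the words ``very general'' cannot be removed from Theorem A.

\section{Symmetric powers of a very general bundle}

In this section we prove Theorem A. For a smooth projective curve $\Gamma$ we denote by $W_d\subset\Pic^d(\Gamma)$ the locus of effective classes. We identify $\Lie\Pic^0(\Gamma)$ with the space of harmonic $(0,1)$-forms, so that $\exp\beta$ is the trivial smooth line bundle with the operator $\dbar+\beta$. This space is dual to $H^0(\Gamma,K_\Gamma)$.

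We need two known results. The first is due to Debarre and Fahlaoui \cite{DF93}; we include the argument, since it is refined in Section 2.

\begin{lemma}\label{DF}
Let $\Gamma$ have genus $\gamma$ and let $d\leq\gamma-1$. If a non-empty irreducible closed subset $Z\subset W_d$ is stable under translation by an abelian subvariety $A$, then $\dim Z+\dim A\leq d$.
\end{lemma}

\begin{proof}
If $h^0\geq 2$ on all of $Z$, then $Z-p\subset W_{d-1}$ for any point $p$, and we conclude by induction on $d$. Otherwise $Z'=Z+W_{\gamma-1-d}$ has dimension $\dim Z+\gamma-1-d$, and its general member is represented by a unique effective divisor $D$. The tangent space to $W_{\gamma-1}$ at $D$ is the annihilator of the unique form $\omega$ (up to scalars) vanishing on $D$. Hence $\omega$ annihilates $\Lie A$. As $\omega$ determines $D$ up to finitely many choices, $\dim Z'\leq\gamma-1-\dim A$.
\end{proof}

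The second is the Ax--Schanuel theorem for abelian varieties (\cite{Ax72}, see also \cite{Ki09}), in the following form.

\begin{theorem}[Ax]\label{Ax}
Let $B$ be a complex abelian variety and let $c:(\CC,0)\to(\Lie B,0)$ be a non-constant holomorphic germ whose image is not contained in the Lie algebra of a proper abelian subvariety. Then the dimensions of the Zariski closures of the images of $c$ and of $\exp\circ\, c$ add up to at least $\dim B+1$.
\end{theorem}

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. They form a basis of $\mathfrak{sl}_2$, and $\sum\tau_i^2$ is central in the enveloping algebra. We set
\[
Q=\{x\in\CC^3\ |\ q(x)=0\},\qquad q=x_1^2+x_2^2+x_3^2 .
\]
Suppose given harmonic $(0,1)$-forms $\alpha_1,\alpha_2,\alpha_3$ on $\Gamma$, and write $\alpha(x)=\sum x_i\alpha_i$. For $t\in\CC$ let $E_t$ be the trivial smooth bundle of rank two on $\Gamma$ with the holomorphic structure
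\[
\dbar+t\,(\alpha_1\tau_1+\alpha_2\tau_2+\alpha_3\tau_3).
\]
We say that $\alpha$ is \emph{$d$-transverse} if for every $M\in\Pic^d(\Gamma)$ the analytic set
\[
\{x\in Q\ |\ M+\exp\alpha(x)\in W_d\}
\]
contains no germ of a curve through the origin. The next proposition is the main step in the proof.

\begin{proposition}\label{main}
If $\alpha$ is $d$-transverse, then there is an integer $\ell$ with the following property. For every $n\geq\ell$ there exists $\delta_n>0$ such that
\[
H^0(\Gamma,\Sym^nE_t\otimes M)=0\quad\text{for all } 0<|t|<\delta_n \text{ and all } M\in\Pic^d(\Gamma).
\]
\end{proposition}

\begin{proof}
We start by defining $\ell$. Let $\mathcal P$ be a Poincar\'e bundle on $\Gamma\times\Pic^d(\Gamma)$. Choose a complex of vector bundles $K^0\to K^1$ on $\Pic^d(\Gamma)$ which computes the cohomology of $\mathcal P$ along $\Gamma$ after any base change, and let $\mathcal G$ be the cokernel of the dual map. The support of $\mathcal G$ is $W_d$.

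Put $R=\CC\{x_1,x_2,x_3\}/(q)$, with maximal ideal $\mathfrak m$. For $M\in\Pic^d(\Gamma)$ let $\mathcal G_M$ be the finitely generated $R$-module obtained by pulling $\mathcal G$ back along $x\mapsto M+\exp\alpha(x)$. The pull-back of $\mathcal P$ along this map is the family of operators $\dbar_M+\alpha(x)$. Therefore, for every $R$-module $N$ of finite length, we have an isomorphism, functorial in $N$,
\begin{equation}\label{represent}
\Hom_R(\mathcal G_M,N)\ \simeq\ \Big\{\sigma\in C^\infty(\Gamma,M)\otimes_\CC N\ \Big|\ \big(\dbar_M+\textstyle\sum\alpha_ix_i\big)\sigma=0\Big\}.
\end{equation}
Since $\alpha$ is $d$-transverse, each $\mathcal G_M$ has finite length. By Nakayama's lemma this length is at most $k$ if and only if $\dim\mathcal G_M/\mathfrak m^{k+1}\mathcal G_M\leq k$, and this is an open condition on $M$. As $\Pic^d(\Gamma)$ is compact, the lengths have a common upper bound $\ell$.

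Suppose now that the vanishing statement fails for some $n$. We will show that $n+1\leq\ell$. The set of pairs $(t,M)$ with $H^0(\Sym^nE_t\otimes M)\neq 0$ is a closed analytic subset of $\CC\times\Pic^d(\Gamma)$. By assumption and compactness, its part with $t\neq 0$ accumulates at some point $(0,M)$. It therefore contains a holomorphic arc
\[
s\longmapsto\big(t(s),\,M+\exp\beta(s)\big),\qquad t(0)=0,\quad t\not\equiv 0,\quad\beta(0)=0 .
\]
The direct image of the corresponding bundle on $\Gamma\times\{|s|<\epsilon\}$ has positive rank. Write $V=\Sym^n\CC^2$. After decreasing $\epsilon$ we obtain a non-zero smooth section $\sigma(y,s)$ of $M\otimes V$, holomorphic in $s$, with
\begin{equation}\label{equation}
\Big(\dbar_M+\beta(s)+t(s)\sum\alpha_i\tau_i\Big)\sigma=0 .
\end{equation}

Let $\OO=\CC\{s\}$, and consider the operators $x_i=t(s)\tau_i$ on $V\otimes\OO$. For each $y\in\Gamma$, a basis of the fibre $M_y$ turns $\sigma(y,\cdot)$ into an element of $V\otimes\OO$. Let $\Lambda\subset V\otimes\OO$ be the smallest $\OO$-submodule which contains all these elements and is stable under $x_1,x_2,x_3$. Over the fraction field of $\OO$ it spans a non-zero $\mathfrak{sl}_2$-submodule. Since $V$ is absolutely irreducible, $\Lambda$ is free of rank $n+1$.

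Consider the vector space $N=\Lambda/s\Lambda$, of dimension $n+1$. The commutator $[x_i,x_j]$ is $t(s)$ times a linear combination of the $x_k$, so the $x_i$ commute on $N$. The operator $\sum x_i^2$ is $t(s)^2$ times a scalar, so it vanishes on $N$. Finally $x_i^k\Lambda\subset s^k(V\otimes\OO)\subset s\Lambda$ for large $k$. Thus $N$ is an $R$-module of length $n+1$.

Choose a basis $(\lambda_k)$ of $\Lambda$ and write $\sigma=\sum\sigma_k(y,s)\lambda_k$. The $\sigma_k$ are smooth for small $s\neq 0$, and for every fixed $y$ they are holomorphic at $s=0$ by the definition of $\Lambda$. By Cauchy's formula they are smooth across $s=0$. Writing \eqref{equation} in this basis and setting $s=0$, we obtain
\[
\bar\sigma\in C^\infty(\Gamma,M)\otimes N\quad\text{with}\quad\big(\dbar_M+\textstyle\sum\alpha_ix_i\big)\bar\sigma=0 .
\]
By construction the values of $\bar\sigma$ generate $N$ as an $R$-module. By the functoriality of \eqref{represent}, the homomorphism $\mathcal G_M\to N$ corresponding to $\bar\sigma$ is therefore surjective. It follows that $n+1\leq\ell$.
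\end{proof}

We now give a criterion for transversality. For $x\in\CC^3$ let $B_x$ be the Zariski closure of $\exp(\CC\,\alpha(x))$, which is an abelian subvariety of $\Pic^0(\Gamma)$.

\begin{lemma}\label{transverse}
Let $B$ be the smallest abelian subvariety of $\Pic^0(\Gamma)$ whose Lie algebra contains $\alpha_1,\alpha_2,\alpha_3$. Suppose that
\begin{enumerate}
\item $\dim\big(W_d\cap(M+B)\big)\leq\dim B-2$ for all $M\in\Pic^d(\Gamma)$, and
\item for $x\in Q\setminus\{0\}$, no translate of $B_x$ is contained in $W_d$.
\end{enumerate}
Then $\alpha$ is $d$-transverse.
\end{lemma}

\begin{proof}
Let $c:(\CC,0)\to(Q,0)$ be a non-constant germ such that $M+\exp\alpha(c(s))\in W_d$ for all $s$. By (2) the image of $c$ does not lie on a line. A plane through the origin meets $Q$ in lines, so the image of $c$ spans $\CC^3$. Theorem \ref{Ax} therefore applies to $\alpha\circ c$ and $B$. As $\dim Q=2$, it shows that the Zariski closure of the image of $\exp\circ\,\alpha\circ c$ has dimension at least $\dim B-1$. This contradicts (1).
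\end{proof}

\begin{proof}[Proof of Theorem A]
Twisting by a line bundle, we may assume that $\deg E\in\{0,1\}$. Consider the property
\[
(P_n)\qquad H^0(Y,\Sym^nE\otimes M)=0\ \text{ whenever }\ \tfrac n2\deg E+\deg M<g-1 .
\]
It is enough to check it for $M$ of the largest possible degree, so by the properness of the Picard variety it is an open condition on $E$. The stack of bundles of rank two and given degree is irreducible. Hence, to prove that a very general stable bundle satisfies $(P_n)$ for all $n\geq n_0$, it suffices to find for each such $n$ one bundle of even degree and one of odd degree satisfying $(P_n)$. We will use repeatedly that an abelian variety has only countably many abelian subvarieties.

\smallskip
\emph{Even degree.} Take $\Gamma=Y$ and $d=g-2$, and let $\alpha_1,\alpha_2,\alpha_3$ be very general. Then $B=\Pic^0(Y)$, and condition (1) of Lemma \ref{transverse} is clear. Let $B'$ be an abelian subvariety of codimension at least two. For fixed $x\neq 0$ the condition $\alpha(x)\in\Lie B'$ has codimension at least two in the space of triples $\alpha$. As $\PP(Q)$ is a curve, a general $\alpha$ satisfies it for no $x\in Q\setminus\{0\}$. Thus $\dim B_x\geq g-1>\dim W_d$ for all such $x$, and (2) holds. By Proposition \ref{main}, the degree zero bundle $E_t$ satisfies $(P_n)$ for $n\geq\ell$ and $0<|t|<\delta_n$.

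\smallskip
\emph{Odd degree.} Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi_1(Y)$. Map $a_1$ and $b_1$ to the classes of $\tau_1$ and $\tau_2$ in $\mathrm{PGL}_2(\CC)$, and the other generators to the identity. The image is a group $K\simeq(\Z/2)^2$, and the kernel defines an \'etale $K$-cover $\pi:\Gamma\to Y$, where $\Gamma$ has genus $4g-3$. Since $\tau_1$ and $\tau_2$ anticommute, the representation does not lift to $\mathrm{SL}_2(\CC)$. The flat $\PP^1$-bundle $(\Gamma\times\PP^1)/K$ is therefore the projectivisation of a bundle of odd degree.

The group $K$ acts by conjugation on $\tau_1,\tau_2,\tau_3$ through its three non-trivial characters. Let $V_1,V_2,V_3\subset\Lie\Pic^0(\Gamma)$ be the corresponding eigenspaces. Each has dimension $g-1$, and their sum is the Lie algebra of the identity component of the kernel of the norm map $\Pic^0(\Gamma)\to\Pic^0(Y)$. Choose a very general triple with $\alpha_i\in V_i$. Then $B$ is this identity component, of dimension $3g-3$. We check the conditions of Lemma \ref{transverse} for $d=4g-6$.

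If the class of an effective divisor $D$ lies in $M+B$, then $\pi_*D$ lies in a fixed complete linear system of degree $d$ on $Y$. By the theorems of Riemann--Roch and Clifford, this system has dimension at most $\max(3g-6,\,2g-3)\leq 3g-5$. This proves (1).

If the three coordinates of $x$ are non-zero, then $\alpha\mapsto\alpha(x)$ is a linear isomorphism from $V_1\times V_2\times V_3$ to $\Lie B$. The dimension count used above gives $\dim B_x\geq 3g-4$ for all such $x\in Q$. At each of the six remaining points of $\PP(Q)$ exactly one coordinate vanishes. There $\alpha(x)$ is a very general element of some $V_i\oplus V_j$, so $\dim B_x\geq 2g-2$. In both cases $2\dim B_x\geq 4g-4>d$, and (2) follows from Lemma \ref{DF}.

The form $\sum\alpha_i\tau_i$ is $K$-invariant, so $\PP(E_t)$ descends to a $\PP^1$-bundle $\PP(E'_t)$ on $Y$. It is a deformation of the flat bundle above, so $\deg E'_t$ is odd. Suppose that $\Sym^nE'_t\otimes M$ has slope $\mu<g-1$. Then $\mu\leq g-\frac32$, and the pull-back to $\Gamma$ is $\Sym^nE_t\otimes M'$ with $\deg M'=4\mu\leq d$. By Proposition \ref{main}, $E'_t$ satisfies $(P_n)$ for $n\geq\ell$ and $0<|t|<\delta_n$.

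\smallskip
We take for $n_0$ the larger of the two values of $\ell$. This proves the first implication of the theorem. The second follows from Serre duality on $Y$, because $E^\vee\simeq E\otimes(\det E)^\vee$.

For $0\leq n<n_0$ the bundle $\Sym^nE\otimes M$ is semistable, so $h^0$ and $h^1$ can both be non-zero only if $0\leq\mu\leq 2g-2$. This leaves finitely many numerical classes $nH+M$. For $n=-1$ all cohomology vanishes, and the case $n\leq-2$ follows from Serre duality on $X$. In particular, the curves $C$ with $\chi(\OO_X(C))<0$ lie in finitely many numerical classes. Thus $h^1(C)-h^0(C)$ is bounded above, and $X$ has bounded cohomology.
\end{proof}

\begin{remark}
For $\deg E=0$, Theorem A says that all but finitely many numerical classes of curves on $X$, other than the fibre, satisfy $H\cdot C\geq g-1$. Mumford's argument gives $H\cdot C\geq 1$. The integer $n_0$ comes from a compactness argument, and we have not made it explicit.
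\end{remark}

\section{Conditions on decomposable ruled surfaces}

We now come to Theorem B. In this section $X=\PP(\OO_Y\oplus L)$, so that
\[
H^i(X,nH+M)=\bigoplus_{j=0}^nH^i(Y,M+jL)\qquad(n\geq 0).
\]
Apart from the fibres and the two distinguished sections, a curve in $|nH+M|$ is given by a tuple $(s_0,\dots,s_n)$ with $n\geq 1$ and $s_0,s_n\neq 0$. In particular $M$ and $M+nL$ are effective.

Two cases are immediate. If $\deg L\neq 0$, then at most $2g-1$ of the bundles $M+jL$ have degree at most $2g-2$, and none has negative degree, so $h^1\leq g(2g-1)$. If $L$ is torsion of order $r$, then $h^0\geq(n+1)/r$ and $h^1\leq g(n+1)$. In both cases $X$ has bounded cohomology.

From now on $L$ has degree zero and is not torsion. Let $G\subset\Pic^0(Y)$ be the Zariski closure of $\Z L$, let $A\neq 0$ be its identity component, and let $r=[G:A]$. We use the following result of Laface and Li \cite[Lemma 2.1]{LL26}, a uniform version of \cite[Theorem 7]{CS93}.

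\begin{lemma}[Laface--Li]\label{uniform}
Let $a$ generate a Zariski dense subgroup of a connected commutative algebraic group $A$, and let $\mathcal W\subset A\times S$ be closed, with $S$ of finite type over $\CC$. Then the sets $\{j\in\Z\ |\ ja\in\mathcal W_s\}$, for $s\in S$ with $\mathcal W_s\neq A$, are finite of bounded cardinality.
\end{lemma}

For $0\leq d\leq g-2$, call $M\in\Pic^d(Y)$ \emph{sparse} if no component of $M+G$ is contained in $W_d$. Applying Lemma \ref{uniform} to $a=rL$, we find a constant $b$ such that
\begin{equation}\label{bound}
\sum_{j\in\Z}h^0(Y,M+jL)\leq b\qquad\text{for all sparse } M .
\end{equation}
We write $W=W_{g-2}$ and consider the constructible set
\[
\Sigma=\{a\in G\ |\ M+a\in W\text{ for some sparse } M\in W\}.
\]

\begin{proposition}\label{criterion}
The surface $X$ fails to have bounded cohomology if and only if $\Sigma$ is dense in some component of $G$.
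\end{proposition}

\begin{proof}
By Lemma \ref{uniform}, the second condition means that $nL\in\Sigma$ for infinitely many $n>0$.

Suppose given a sequence of curves $C\in|nH+M|$ with $h^1(C)/h^0(C)\to\infty$. By \eqref{RR} we may assume that $0\leq\deg M\leq g-2$, that $n\to\infty$ and that $h^0(C)/n\to 0$. If $M$ is not sparse then $h^0(C)\geq\lfloor(n+1)/r\rfloor$, so $M$ is eventually sparse. A line bundle of degree at most $g-2$ without sections acquires none when a general point is added. Hence adding to $M$ a general effective divisor of degree $g-2-\deg M$ gives a sparse element of $W$, and $nL\in\Sigma$.

Conversely, let $M\in W$ be sparse with $M+nL\in W$ and $n>0$. Choose non-zero sections $s_0$ and $s_n$ of these two bundles, and let $D$ be the divisor of $(s_0,0,\dots,0,s_n)$. Over the generic point of $Y$ it has an equation $z^n=f$. Its horizontal components have degree $n/e$ over $Y$, where $e$ is the largest divisor of $n$ such that $f$ is an $e$-th power in $\CC(Y)$. The divisor $\operatorname{div}s_0-\operatorname{div}s_n$ is then divisible by $e$. It is non-zero because $L$ is not torsion, so $e\leq g-2$. If $C$ is a horizontal component of $D$, then $h^0(C)\leq h^0(D)\leq b$ by \eqref{bound}, and $H\cdot C\leq g-2$ since $H$ is nef. By \eqref{RR} we get $h^1(C)>n/e$, which tends to infinity with $n$.
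\end{proof}

The next two lemmas describe the role of bielliptic curves.

\begin{lemma}\label{extremal}
Let $A\subset\Pic^0(Y)$ be an elliptic curve.
\begin{enumerate}
\item Suppose that $g\geq 4$ and that $W_{g-2}$ contains an irreducible $A$-stable subvariety $Z$ of dimension $g-3$. Then $A=\varphi^*\Pic^0(T)$ for a bielliptic map $\varphi:Y\to T$.
\item Suppose that $Y$ is hyperelliptic of genus three and that $W_2$ contains a translate $Z$ of $A$. Then $Z=\varphi^*\Pic^1(T)$ for a bielliptic map $\varphi:Y\to T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases equality holds in Lemma \ref{DF}. Applying that lemma to $Z-p$, we see that a general member of $Z$ is represented by a unique effective divisor $D$, which avoids any given point $p$. Let $U\subset H^0(Y,K_Y)$ be the annihilator of $\Lie A$, of dimension $g-1$. As in Lemma \ref{DF}, we have $H^0(K_Y-D)\subset U$.

(1) Here $h^0(K_Y-D)=2$. The pairs $(D,[\omega])$ with $\omega$ vanishing on $D$ form a family of dimension $g-2$, which is quasi-finite over the projective space of $U$ and hence dominates it. Let $\psi:Y\to Y'\subset\PP^{g-2}$ be the morphism defined by $U$, with $Y'$ its image. Then $D$ consists of $g-2$ distinct points whose images lie in a general hyperplane section of $Y'$ and span at most a $\PP^{g-4}$. By the general position theorem \cite[Chapter III, \S1]{ACGH}, any $g-2$ distinct points of such a section are linearly independent. So two points of $D$ have the same image, and $k=\deg\psi\geq 2$. Moreover $k(g-2)\leq k\deg Y'\leq 2g-2$.

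If $k\geq 3$, then $g=4$, $k=3$ and $Y'$ is a conic. In this case $D$ is a member of a $g^1_3$ minus a point, so $Z\simeq Y$, whereas $Z$ is a translate of $A$. Thus $k=2$, and the covering involution $\iota$ acts on $U$ by a scalar. The genus of $T=Y/\iota$ is at most $(g+1)/2<g-1$, so $U$ is anti-invariant and $T$ has genus at most one. The genus is not zero, since $D$ contains a fibre of $Y\to T$ and $h^0(D)=1$. Hence $U$ is the whole anti-invariant subspace, and $A$ is the pull-back of $\Pic^0(T)$.

(2) Let $x:Y\to\PP^1$ be the hyperelliptic map, with involution $p\mapsto\bar p$, and write $D=p+p'$. We have $p'\neq\bar p$ since $h^0(D)=1$, and $p'\neq p$ since $Z$ is not birational to $Y$. We view $U$ as a pencil of binary quadratic forms, so that $x(p)$ and $x(p')$ are the two roots of one of its members. Both roots move. Hence the pencil has no base point, and $x(p')=u(x(p))$ for an involution $u$ of $\PP^1$.

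If the curve $\{(p,p')\ |\ x(p')=u(x(p))\}$ were irreducible, then $Z$ would contain both $p+p'$ and $p+\bar p'$ for all its points. This is impossible, as the classes $p'-\bar p'$ generate the Jacobian. The curve therefore splits into two graphs, and $Z=\{p+\iota p\ |\ p\in Y\}$ for an automorphism $\iota$ of $Y$. If $\iota^2\neq\mathrm{id}$, then $Z$ is birational to $Y$. So $\iota$ is an involution, and $Y/\iota\simeq Z$.
\end{proof}

Given a bielliptic map $\varphi:Y\to T$, we denote its involution by $\iota$, and we say that an effective divisor is \emph{fibre-free} if it contains no divisor $\varphi^*e$ with $e\in T$. Recall that $\varphi_*\OO_Y=\OO_T\oplus\OO_T(-\delta)$ with $\deg\delta=g-1$, that $K_Y=\varphi^*\delta$, and that $\varphi^*$ is injective on $\Pic(T)$.

\begin{lemma}\label{bielliptic}
Let $A=\varphi^*\Pic^0(T)$, and let $D$ be an effective divisor of degree $g-2$. If $D$ is not fibre-free, then $D+A\subset W$. If $D$ is fibre-free, then $D+a\notin W$ for all non-zero $a\in A$.
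\end{lemma}

\begin{proof}
The first statement is clear. Let $D$ be fibre-free and let $D'\sim D+a$ be effective. Then $D'+\iota D$ is linearly equivalent to the pull-back of a divisor of degree $g-2<\deg\delta$. Every section of such a bundle is a pull-back, so $D'+\iota D=\varphi^*F$ with $F$ effective of degree $g-2$. As $\iota D\leq\varphi^*F$ is fibre-free, we have $\varphi_*D\leq F$. Comparing degrees gives $F=\varphi_*D$, and hence $D'=D$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We apply Proposition \ref{criterion}. If $g=2$ then $W$ is a point, so $\Sigma\subset\{0\}$ and $X$ has bounded cohomology.

\smallskip
\emph{Genus three.} Here $W\simeq Y$ contains no translate of $A$, so $\Sigma=G\cap(Y-Y)$. Bounded cohomology thus fails exactly when $Y-Y$ contains a component of $G$. If $Y$ is not hyperelliptic, then the difference map is injective on the complement of the diagonal. Such a component would then admit a non-constant rational map to $Y\times Y$, which is impossible.

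If $Y$ is hyperelliptic, then $Y-Y=W_2-h$. By Lemmas \ref{DF} and \ref{extremal}(2), a component of $G$ contained in it has the form $\varphi^*\Pic^1(T)-h$. Every component contains a multiple of $L$, so condition (2) of the theorem holds. Conversely, suppose that $kL+h\in\varphi^*\Pic^1(T)$. Then $k\neq 0$, because $h^0(\varphi^*e)=1$ for $e\in T$. Since $2h=\varphi^*\delta$ we have $2kL\in\varphi^*\Pic^0(T)$, and so $A=\varphi^*\Pic^0(T)$. The component $kL+A$ is then contained in $W_2-h$.

\smallskip
\emph{Genus at least four.} If $L$ is a pull-back by a bielliptic map $\varphi$, then $G=\varphi^*\Pic^0(T)$. Lemma \ref{bielliptic} gives $\Sigma\subset\{0\}$, so $X$ has bounded cohomology.

For the converse, assume that $X$ has bounded cohomology. Put
\[
Z=\{M\ |\ M+A\subset W\},\qquad F_a=W\cap(W-a).
\]
The classes of degree $g-2$ which are not sparse form the closed set $Z+G$. Its components are $A$-stable, and by Lemma \ref{DF} their dimension is at most $g-2-\dim A\leq g-3$. By Poincar\'e's formula $[W]^2=\theta^4/4\neq 0$, where $\theta$ is the principal polarisation. Hence every $F_a$ is non-empty, and its components have dimension at least $g-4$. We proceed in three steps.

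\smallskip
\emph{Step 1: for $a$ general in a component $G'$ of $G$, we have $F_a\subset Z\cup(Z-a)$.}
Let $\mathcal F$ be a component of $\{(M,a)\in W\times G'\ |\ M+a\in W\}$ which dominates $G'$, and let $S\subset W$ be its first projection. We have $\dim\mathcal F\geq g-4+\dim A$. Since $\Sigma$ is not dense in $G'$, we have $S\subset Z+G$. Note that $Z-a=Z-G'$ for all $a\in G'$. If $S\not\subset Z-G'$, then the general fibre of $\mathcal F\to S$ is a proper subset of $G'$, so $\dim S\geq g-3$. Then $S$ is a component of $Z+G$. It is therefore $A$-stable, and being contained in $W$, it is contained in $Z$.

\smallskip
\emph{Step 2: $A=\varphi^*\Pic^0(T)$ for a bielliptic map $\varphi$.}
By Step 1, $F_a=Z$ for general $a\in A$. Thus $\dim Z\geq g-4$ and $\dim A\leq 2$. Suppose that $\dim Z=g-4$. Then $W$ and $W-a$ meet properly, so $\theta^4/4$ is represented by a cycle whose components are $A$-stable. Let $\eta$ be the pull-back of an ample class from $\Pic^0(Y)/A$. Each component has image of dimension less than $g-4$ in this quotient, so $\theta^4\cdot\eta^{g-4}=0$. This is absurd, since $\theta$ is ample and the quotient has dimension at least $g-2$. Hence $\dim Z=g-3$ and $\dim A=1$, and Lemma \ref{extremal}(1) applies.

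\smallskip
\emph{Step 3: $G=A$.}
Suppose that $\lambda\in G\setminus A$. The bundle $V=\varphi_*\lambda$ on $T$ has rank two and degree $1-g$. Its line subbundles have negative degree, since $\lambda\notin A$. For $N\in\Pic^k(T)$, nowhere vanishing sections of $V\otimes N$ correspond to fibre-free divisors
\[
y_1+\dots+y_{2k}\in|\lambda+\varphi^*N| .
\]
Assume that $k\leq g-2$, and let $I\subset\{1,\dots,2k\}$ have $k$ elements. Adding the same general divisor of degree $g-2-k$ to $\sum_{i\in I}\iota y_i$ and to $\sum_{i\notin I}y_i$, we obtain fibre-free divisors $D$ and $D'$ with
\[
D'-D\ \sim\ a_I:=\lambda+\varphi^*\Big(N-\sum_{i\in I}\varphi(y_i)\Big)\ \in\ \lambda+A .
\]
By Lemma \ref{bielliptic} neither $D$ nor $D'$ lies in $Z$. As $\lambda+A$ is a curve, Step 1 shows that the classes $a_I$ obtained in this way form a finite set. Comparing two subsets $I$ which differ in one element, we see that the classes $\varphi(y_i)-\varphi(y_j)$ form a finite set. Therefore
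\begin{equation}\label{finite}
\text{the classes } N-k\varphi(y_i)\text{ form a finite set.}
\end{equation}
We derive a contradiction using Atiyah's classification of bundles on $T$ \cite{At57}.

Suppose first that $V\otimes N$ is generically generated by its sections for some $N$ of degree at most $g-2$. Take two generically independent sections and remove their common zeros, lowering the degree of $N$ accordingly. A general linear combination of them then vanishes nowhere. We obtain infinitely many fibre-free divisors with the same $N$, contrary to \eqref{finite}.

Such an $N$ exists unless $g=4$ and $V$ is stable. Indeed, if $V=N_1\oplus N_2$ with $\deg N_2<\deg N_1\leq-1$, we take $N=-N_2$. If $V=N_1\oplus N_2$ with $\deg N_1=\deg N_2$, then $g\geq 5$, and any $N$ of degree $g-2$ makes both summands of positive degree. If $V$ is indecomposable, $g\geq 5$ and $\deg N=g-2$, then $V\otimes N$ is semistable with $g-3\geq 2$ independent sections, which is more than any of its line subbundles has.

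Suppose finally that $g=4$ and that $V$ is stable, of degree $-3$. For $y\in Y$, the subsheaf $V_y=\varphi_*(\lambda-y)$ of $V$ has degree $-4$ and is semistable. So there are $N_1,N_2\in\Pic^2(T)$, possibly equal, such that
\[
H^0(V_y\otimes N_j)\neq 0\quad(j=1,2),\qquad N_1+N_2=-\det V_y=\varphi(y)-\det V .
\]
By stability, a non-zero section of $V\otimes N_j$ vanishes nowhere. Thus $y$ lies in a fibre-free divisor in $|\lambda+\varphi^*N_j|$ for $j=1,2$. By \eqref{finite}, the class
\[
N_1+N_2-4\varphi(y)=-3\varphi(y)-\det V
\]
takes finitely many values as $y$ runs over $Y$, which is absurd.

Hence $G=A=\varphi^*\Pic^0(T)$, and $L$ is a pull-back by $\varphi$, as required.
\end{proof}

\section{Stable bundles without bounded cohomology}

In this section we show that the conclusion of Theorem A fails for some stable bundles on every curve of genus at least three. The bundles in question become decomposable on an \'etale double cover, where the estimates of Section 2 apply.

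\begin{example}
Let $g\geq 3$, and let $\pi:\Gamma\to Y$ be a connected \'etale double cover with involution $\iota$ and Prym variety $P$, of dimension $g-1$. Take a very general $L\in\Pic^0(\Gamma)$, so that $N=\iota^*L-L$ generates a Zariski dense subgroup of $P$. The bundle $E=\pi_*L$ has degree zero and satisfies $\pi^*E=L\oplus\iota^*L$. It is stable because $L\neq\iota^*L$. We claim that $X=\PP(E)$ does not have bounded cohomology.

Let $d$ be the even number in $\{g-1,g\}$, so that $d\leq 2g-4$. The abelian variety $\Pic^0(\Gamma)/\pi^*\Pic^0(Y)$ has dimension $g-1\leq d$ and is generated by the image of $\Gamma$, so $W_d$ maps onto it. Hence for every $n>0$ there is an $M\in\Pic^{d/2}(Y)$ such that $M'=nL+\pi^*M$ has a non-zero section $s$. The section $(s,0,\dots,0,\iota^*s)$ of
\[
\pi^*(\Sym^nE\otimes M)=\bigoplus_{j=0}^n\,(M'+jN)
\]
is invariant, so it defines a divisor $D\in|nH+M|$ on $X$.

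Since $2\dim P>d$, Lemma \ref{DF} shows that no translate of $P$ is contained in $W_d$. By Lemma \ref{uniform},
\[
h^0(D)\ \leq\ \sum_{j\in\Z}h^0(\Gamma,M'+jN)
\]
is bounded independently of $n$ and $M$. As in the proof of Proposition \ref{criterion}, the pull-back of $D$ to $\PP(\pi^*E)$ has a component of degree at least $n/d$ over $\Gamma$. Its image is a component $C$ of $D$ of degree at least $n/d$ over $Y$. As $H$ is nef, $H\cdot C\leq d/2\leq g-2$. It follows from \eqref{RR} that $h^1(C)>n/d$, while $h^0(C)\leq h^0(D)$ stays bounded.
\end{example}

\end{document}
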